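\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\PSH}{PSH}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\HH}{\mathrm{H}^0}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Partial Okounkov bodies via approximate roots of sections}
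\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a big line bundle on a complex projective manifold, endowed with a
plurisubharmonic metric $\phi$. We give a closed formula for Xia's partial
Okounkov body of $(L,\phi)$. It leads to a short proof of the volume identity,
the Hausdorff convergence property and the continuity in $\phi$. The proof
uses neither semigroup asymptotics, nor approximations of $\phi$, nor the
Darvas--Xia volume formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout, $X$ is a connected complex projective manifold of dimension
$n\geq 1$, $L$ is a big line bundle on $X$, and $\nu$ is a valuation of
$\mathbb{C}(X)$ whose value group is the lexicographically ordered group
$\Z^n$. The \emph{Okounkov body} of \cite{Oko96,LM09,KK12} is
\[
\Delta(L)\coloneqq
\overline{\left\{k^{-1}\nu(s): k\geq 1,\ s\in \HH(X,kL)^{\times}\right\}}.
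\]
It is a convex body whose volume is $\lim_k k^{-n}h^0(X,kL)$.

A plurisubharmonic (psh) metric $\phi$ on $L$ singles out the sections of $kL$
which lie in the multiplier ideal $\I(k\phi)$. Put
\[
\Gamma_k\coloneqq
\left\{k^{-1}\nu(s): s\in \HH(X,kL\otimes \I(k\phi))^{\times}\right\},
\qquad \Delta_k\coloneqq \Conv\Gamma_k,
\]
and
\begin{equation}\label{eq:vol}
\vol(L,\phi)\coloneqq \lim_{k\to\infty}k^{-n}h^0(X,kL\otimes\I(k\phi)).
\end{equation}
Darvas--Xia \cite{DX24} proved that this limit exists and expressed it as a
Monge--Amp\`ere mass. The sections in question are not stable under products,
so the classical construction does not apply to them. Nevertheless, when
$\vol(L,\phi)>0$, Xia \cite[Theorem~A]{Xia25} showed that the $\Delta_k$
converge to a convex body of volume $\vol(L,\phi)$, the \emph{partial Okounkov
body}, and that this body varies continuously among metrics of positive mass.

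The purpose of this paper is to give a short and direct proof of Xia's theorem.

\subsection{Main results}
Fix a smooth metric $h$ on $L$ with Chern form $\theta$, and write
$\phi=h\e^{-\varphi}$ with $\varphi\in\PSH(X,\theta)$. We define
\begin{equation}\label{eq:def}
\Delta(L,\phi)\coloneqq\bigcap_{p>0}
\overline{\left\{\frac{\nu(s)}{k}: k\geq 1,\ s\in \HH(X,kL)^{\times},\
|s|^{2/k}\e^{-\varphi}\in L^p(X)\right\}}.
\end{equation}
Below, $d_n$ is the Hausdorff distance in $\R^n$, $d_S$ is the pseudometric on
singularity types of \cite{DDNL21}, and the \emph{mass} $\int_X(\ddc\phi)^n$
is taken in the non-pluripolar sense.

\begin{maintheorem}\label{thm:A}
Let $\phi,\phi'$ be psh metrics on $L$.
\begin{enumerate}
\item The set $\Delta(L,\phi)$ is a convex body contained in $\Delta(L)$. The
limit \eqref{eq:vol} exists, and
\[
\vol\Delta(L,\phi)=\vol(L,\phi).
\]
\item If $\vol(L,\phi)>0$, then both $\Gamma_k$ and $\Delta_k$ converge to
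$\Delta(L,\phi)$ with respect to $d_n$.
\item If $\phi$ and $\phi'$ have positive masses, then they have positive
volumes, and
\[
d_n\left(\Delta(L,\phi),\Delta(L,\phi')\right)\leq
C_n\diam\Delta(L)
\left(\frac{d_S(\phi,\phi')}{\int_X(\ddc\phi)^n}\right)^{1/n},
\]
where $C_n$ depends only on $n$. In particular, $\Delta(L,\bullet)$ is
$d_S$-continuous on the set of metrics of positive mass.
\end{enumerate}
\end{maintheorem}

By (2), the body \eqref{eq:def} coincides with Xia's whenever
$\vol(L,\phi)>0$. Hence Theorem~\ref{thm:A} contains all of
\cite[Theorem~A]{Xia25}. In addition, the continuity comes with an explicit
modulus, and the existence of the limit \eqref{eq:vol} is now a conclusion
rather than an input.

The second main theorem of \cite{Xia25} also follows quickly from
\eqref{eq:def}.

\begin{maintheorem}\label{thm:B}
Let $\phi,\phi'$ be psh metrics on $L$ of positive volumes. Then
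$\I(t\phi)=\I(t\phi')$ for all real $t>0$ if and only if
$\Delta(L,\phi)=\Delta(L,\phi')$ for every choice of $\nu$.
\end{maintheorem}

\subsection{Strategy of the proofs}
We first describe the existing argument. In \cite{Xia25}, the Okounkov body is
extended from semigroups to their limits for a suitable pseudometric, called
almost semigroups. One then treats in turn analytic singularities, K\"ahler
currents and general metrics, using the formula of \cite{DX24} to pass to the
limit. That formula itself rests on Bonavero's singular Morse inequalities,
quasi-equisingular approximation and the geometry of $d_S$. The Hausdorff
convergence requires a second pass through the three cases. The construction
in the recent book \cite[Section~10.3.3]{Xia26} also relies on almost
semigroups and on the volume formula. Here we use none of these results, and
all metrics are handled at once.

\textbf{The volume identity.}
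A section $s$ of $kL$ lies in $\I(k\phi)$ exactly when
$|s|^{2/k}\e^{-\varphi}\in L^k$. Multiplicativity fails only because the
exponent grows with the degree. If the exponent is frozen at $p$, the
condition is stable under products. This explains \eqref{eq:def}, and counting
lattice points gives the upper bound for $h^0(X,kL\otimes\I(k\phi))$.

For the lower bound, let $\alpha$ be an interior lattice point of
$k\Delta(L,\phi)$. Then $N\alpha=\nu(f)$ for a section $f$ of some $NkL$ which
satisfies the $L^p$ condition with $p$ as large as we wish. We would like to
use the multivalued section $f^{1/N}$. The key step, Lemma~\ref{lma:root},
replaces $f^{1/N}$ by a holomorphic section, at the cost of a twist
independent of $f$, $N$ and $k$. It is proved by applying the
Ohsawa--Takegoshi theorem along a flag. A fixed twist contributes only
$O(k^{n-1})$ sections, so the lower bound follows.

\textbf{The Hausdorff convergence.}
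By the volume identity, $\Gamma_k$ has too many points to avoid a ball centered
in $\Delta(L,\phi)$. Thus the Ohsawa--Takegoshi theorem is the only
$L^2$ existence theorem that we apply for these two assertions.

\textbf{The continuity.}
The body \eqref{eq:def} is increasing and concave in $\varphi$. We combine this
with a lemma of Darvas--Di Nezza--Lu on Monge--Amp\`ere masses, which is also
one of the inputs of \cite{Xia25}.

Several ingredients have precedents. Integrals of $\e^{p(u-\varphi)}$, and
inequalities such as \eqref{eq:young} below, are the device behind the
equisingular approximation of Demailly--Peternell--Schneider \cite{DPS01}.
Twisting by a line bundle independent of the singular weight is familiar from
Siu's work on plurigenera \cite{Siu98}. In \cite{DRWN+}, the partial body of a
K\"ahler current with analytic singularities is defined through valuation
vectors of more singular currents, and currents are extended from a member of
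the flag in an induction on the dimension. Finally, the lemma of
Darvas--Di Nezza--Lu is combined with concavity in \cite[Section~2.2]{DX24} to
prove the continuity of envelopes.

\subsection{Structure of the paper}
Section~\ref{sec:pre} states the results that we quote for
Theorem~\ref{thm:A}.

Section~\ref{sec:root} contains two lemmata on sections, neither of which
involves $\phi$.

Section~\ref{sec:pob} proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Conventions}
Line bundles are written additively, and $V^{\times}\coloneqq V\setminus\{0\}$.
Norms of sections refer to smooth metrics, with $h^k$ on $kL$. Integrals of
functions refer to smooth volume forms. Since our manifolds are compact, the
finiteness of an integral does not depend on these choices. We set
$\ddc=\frac{\mathrm{i}}{2\pi}\partial\overline{\partial}$.

\section{Preliminaries}\label{sec:pre}

\subsection{Convex sets}
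By a convex body we mean a non-empty compact convex subset of $\R^n$. Every
bounded convex set $K\subseteq\R^n$ is Jordan measurable, so
\begin{equation}\label{eq:count}
\lim_{k\to\infty}k^{-n}\#\left(K\cap k^{-1}\Z^n\right)=\vol K.
\end{equation}

\subsection{Flags and valuations}
For a non-zero section $s$ of a line bundle, $\nu(s)$ is computed in a
trivialization at the center of $\nu$.

A flag $Y=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n$ on a projective
manifold $Y$ is \emph{admissible} if each $Y_i$ is an irreducible subvariety of
codimension $i$ which is smooth at the point $Y_n$. It is \emph{smooth} if all
the $Y_i$ are smooth. The valuation of an admissible flag is defined
recursively by
\begin{equation}\label{eq:flag}
\nu_{Y_\bullet}(s)\coloneqq
\left(a,\nu'\left((s/\sigma^{a})|_{Y_1}\right)\right),\qquad a=\ord_{Y_1}s,
\end{equation}
where $\sigma$ is an equation of $Y_1$ near $Y_n$ and $\nu'$ is the valuation
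of the flag $Y_1\supseteq\cdots\supseteq Y_n$. Resolution of singularities
shows that all our valuations are essentially of this form.

\begin{theorem}[{\cite[Theorem~2.9 and its proof]{CFK+17}}]\label{thm:flag}
There exist a birational morphism $\pi\colon Y\to X$ from a projective
manifold, a smooth flag $Y_\bullet$ on $Y$ and $M\in\mathrm{GL}_n(\Z)$ such
that $\nu=M\circ\nu_{Y_\bullet}$.
\end{theorem}

We use two elementary facts from \cite[Section~1]{LM09}, which carry over from
flags to $\nu$ by Theorem~\ref{thm:flag}. The set $\Delta(L)$ is bounded, and
\begin{equation}\label{eq:leaves}
\dim V=\#\,\nu(V^{\times})
\end{equation}
for any linear space $V$ of global sections of a line bundle on $X$.

\subsection{Classical results on psh weights}
The following qualitative form of the Ohsawa--Takegoshi theorem \cite{OT87} is
a special case of \cite[Theorem~2]{Var08}.

\begin{theorem}\label{thm:OT}
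Let $S$ be a smooth connected hypersurface in a projective manifold $Y$, and
let $\beta$ be the Chern form of a smooth metric on $\mathcal{O}_Y(S)$. Let
$\e^{-\kappa}$ be a singular metric on a line bundle $H$ such that
\[
\ddc\kappa\geq 0,\qquad \ddc\kappa\geq\beta,\qquad
\kappa|_S\not\equiv-\infty.
\]
Then every holomorphic section $t$ of $(K_Y+S+H)|_S$ with
$\int_S|t|^2\e^{-\kappa}<\infty$ extends to a holomorphic section $\tilde t$ of
$K_Y+S+H$ with $\int_Y|\tilde t|^2\e^{-\kappa}<\infty$.
\end{theorem}

The remaining results of this section are not needed before
Section~\ref{subsec:cont}.

\begin{theorem}\label{thm:SS}\leavevmode
\begin{enumerate}
\item \textup{(Siu, \cite[Theorem~6.27]{Dem12}.)} There is a line bundle $A$ on
$X$ such that $(kL+A)\otimes\I(k\varphi)$ is globally generated for all
$k\geq1$ and all $\varphi\in\PSH(X,\theta)$.
\item \textup{(Skoda, \cite[Lemma~5.6]{Dem12}.)} If $\varphi\in\PSH(X,\theta)$,
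then $\e^{-\gamma\varphi}$ is integrable for all small enough $\gamma>0$.
\end{enumerate}
\end{theorem}

\subsection{Masses and singularity types}
Write $m(\varphi)\coloneqq\int_X(\theta+\ddc\varphi)^n$ for the non-pluripolar
mass \cite{BEGZ10}. It is increasing in $\varphi$, and so are the mixed masses
\cite{WN19,DDNL18}. All we need to know about $d_S$ is the inequality
\begin{equation}\label{eq:dS}
0\leq m(\max\{\varphi,\varphi'\})-m(\varphi)\leq C\,d_S(\varphi,\varphi'),
\end{equation}
where $C$ depends only on $n$. It is obtained from
\cite[Proposition~3.5]{DDNL21} by discarding non-negative terms.

\begin{lemma}[{\cite[Lemma~4.3]{DDNL21}, with $b=1/t$}]\label{lma:DDNL}
Let $\varphi,\psi\in\PSH(X,\theta)$ with $\varphi\leq\psi$ and $m(\varphi)>0$.
If $t\in(0,1)$ satisfies $t^n>1-m(\varphi)/m(\psi)$, then there is
$\eta\in\PSH(X,\theta)$ such that $(1-t)\psi+t\eta\leq\varphi$.
\end{lemma}

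\section{Approximate roots of sections}\label{sec:root}

\subsection{Extracting roots}
The section $s$ in the next lemma is our substitute for $f^{1/N}$.

\begin{lemma}\label{lma:root}
There exist a line bundle $G$ on $X$ and $c\in\Z^n$, depending only on
$(X,\nu)$, with the following property. Let $B$ be a line bundle, $N\geq1$ an
integer, and $f\in\HH(X,NB)^{\times}$ a section with $\nu(f)=N\alpha$ for some
$\alpha\in\Z^n$. Then there is $s\in\HH(X,B+G)^{\times}$ such that
\[
\nu(s)=\alpha+c,\qquad \int_X|s|^2|f|^{-2/N}<\infty.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}. Suppose that $\nu$ is the valuation of a smooth flag
$Y_\bullet$ on $X$. We prove the lemma with $c=0$ by induction on $n$, starting
from the trivial case $n=0$.

Let $S=Y_1$ and let $\sigma$ be the canonical section of $\mathcal{O}_X(S)$.
Let $\nu'$ be as in \eqref{eq:flag}, and let $G'$ be the line bundle on $S$
given by the inductive hypothesis. Fix $\beta$ as in Theorem~\ref{thm:OT}. We
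take for $G$ a multiple of an ample line bundle, so large that
\begin{enumerate}
\item $G|_S-G'$ has a section $\tau$ which does not vanish at $Y_n$;
\item $G-K_X-S$ has a smooth metric $\e^{-\kappa_0}$ with $\ddc\kappa_0\geq0$
and $\ddc\kappa_0\geq\beta$.
\end{enumerate}

Given $B$, $N$ and $f$, write $\alpha=(\alpha_1,\alpha')$ and
$B'=B-\alpha_1S$. By \eqref{eq:flag},
\[
f=\sigma^{N\alpha_1}g,\qquad g\in\HH(X,NB'),\qquad g|_S\neq0,\qquad
\nu'(g|_S)=N\alpha'.
\]
Apply the inductive hypothesis to $g|_S$ and multiply the resulting section by
$\tau$. We get a non-zero section $t$ of $(B'+G)|_S$ with
\[
\nu'(t)=\alpha',\qquad \int_S|t|^2|g|^{-2/N}<\infty.
\]
In local trivializations, the weights $N^{-1}\log|g|^2$ define a psh metric on
$B'$. So Theorem~\ref{thm:OT} applies to $H=B'+G-K_X-S$ and
$\kappa=N^{-1}\log|g|^2+\kappa_0$. It extends $t$ to
$\tilde t\in\HH(X,B'+G)$ with $\int_X|\tilde t|^2|g|^{-2/N}<\infty$. Now set
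$s=\sigma^{\alpha_1}\tilde t$. Then $\nu(s)=\alpha$ by \eqref{eq:flag}, and
$|s|^2|f|^{-2/N}=|\tilde t|^2|g|^{-2/N}$ is integrable.

\textbf{Step 2}. In general, take $\pi\colon Y\to X$, $Y_\bullet$ and $M$ as in
Theorem~\ref{thm:flag}. Since $M$ is an automorphism of $\Z^n$, we may assume
that $\nu=\nu_{Y_\bullet}$. Let $G_Y$ be the line bundle on $Y$ given by
Step~1. The pull-back of an ample line bundle is big, so there are a line
bundle $G$ on $X$ and a non-zero section $\rho$ of $\pi^*G-G_Y$. Put
$c=\nu(\rho)$.

Step~1 applied to $\pi^*f$ gives a section $s_Y$ of $\pi^*B+G_Y$. As
$\pi_*\mathcal{O}_Y=\mathcal{O}_X$, we have $\rho s_Y=\pi^*s$ for some
$s\in\HH(X,B+G)$, and $\nu(s)=\alpha+c$. The required integral is finite,
because $|\rho|$ and the Jacobian of $\pi$ are bounded.
\end{proof}

\subsection{Removing the twist}

\begin{lemma}\label{lma:twist}
For any line bundle $T$ on $X$, there is $C>0$ such that
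\[
h^0(X,(kL+T)\otimes\J)\leq h^0(X,kL\otimes\J)+Ck^{n-1}
\]
for all $k\geq1$ and all coherent ideal sheaves $\J\subseteq\mathcal{O}_X$.
\end{lemma}

\begin{proof}
Adding an effective divisor to $T$ does not decrease the left-hand side, so we
may assume that $T$ is very ample. Fix a smooth divisor $D\in|T|$.

Given $\J$, choose $\sigma\in\HH(X,T)^{\times}$ vanishing at none of the
finitely many associated points of $\mathcal{O}_X/\J$. Then $\sigma$ is not a
zero divisor on $\mathcal{O}_X/\J$, so multiplication by $\sigma$ induces an
injection
\[
\frac{\HH(X,kL)}{\HH(X,kL\otimes\J)}\hookrightarrow
\frac{\HH(X,kL+T)}{\HH(X,(kL+T)\otimes\J)}.
\]
Comparing dimensions, we obtain
\begin{align*}
h^0(X,(kL+T)\otimes\J)-h^0(X,kL\otimes\J)
&\leq h^0(X,kL+T)-h^0(X,kL)\\
&\leq h^0(D,(kL+T)|_D).
\end{align*}
The last term is $O(k^{n-1})$ and does not depend on $\J$.
\end{proof}

\section{Partial Okounkov bodies}\label{sec:pob}

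\subsection{Construction}
For $k\geq1$ and $s\in\HH(X,kL)^{\times}$, we write
\[
x_s\coloneqq k^{-1}\nu(s)\in\Q^n\cap\Delta(L),\qquad
u_s\coloneqq k^{-1}\log|s|^2\in\PSH(X,\theta).
\]
In this notation, \eqref{eq:def} reads as follows.

\begin{definition}
For $\varphi\in\PSH(X,\theta)$ and $p>0$, let
\[
Q_p(\varphi)\coloneqq\left\{x_s:\int_X\e^{p(u_s-\varphi)}<\infty\right\},
\qquad K_p(\varphi)\coloneqq\overline{Q_p(\varphi)},\qquad
\Delta(\varphi)\coloneqq\bigcap_{p>0}K_p(\varphi).
\]
Here $s$ runs over the non-zero sections of all positive multiples of $L$.
\end{definition}

The sets $Q_p(\varphi)$ increase with $\varphi$. They decrease with $p$, since
$X$ has finite volume. For a section $s$ of $kL$ we have
$\e^{k(u_s-\varphi)}=|s|^2\e^{-k\varphi}$, and therefore
\begin{equation}\label{eq:incl}
\Gamma_k\subseteq Q_p(\varphi)\qquad\text{whenever }k\geq p.
\end{equation}

\begin{lemma}\label{lma:conv}
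Let $\varphi,\psi\in\PSH(X,\theta)$ and $p>0$.
\begin{enumerate}
\item For rational $t\in[0,1]$,
\[
(1-t)Q_p(\varphi)+tQ_p(\psi)\subseteq Q_p((1-t)\varphi+t\psi).
\]
The same holds with $K_p$ or $\Delta$ in place of $Q_p$.
\item $K_p(\varphi)$ and $\Delta(\varphi)$ are compact convex subsets of
$\Delta(L)$.
\item $\Q^n\cap\Int\Delta(\varphi)\subseteq Q_p(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $t=a/b$, and let $s,s'$ be non-zero sections of $kL$ and $k'L$. The
section $r=s^{(b-a)k'}(s')^{ak}$ of $bkk'L$ satisfies
\[
x_r=(1-t)x_s+tx_{s'},\qquad u_r=(1-t)u_s+tu_{s'}.
\]
By the convexity of the exponential, almost everywhere,
\[
\e^{p(u_r-(1-t)\varphi-t\psi)}\leq
(1-t)\e^{p(u_s-\varphi)}+t\e^{p(u_{s'}-\psi)}.
\]
This proves the assertion for $Q_p$. Now take closures, and then intersect over
$p$.

(2) These sets are closed and contained in the bounded set $\Delta(L)$. They
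are convex by (1) with $\psi=\varphi$.

(3) A point $x\in\Int\Delta(\varphi)$ is interior to an $n$-simplex with
vertices in $K_p(\varphi)$. After a small perturbation, the vertices lie in
$Q_p(\varphi)\subseteq\Q^n$. If $x$ is rational, so are its barycentric
coordinates. Then $x\in Q_p(\varphi)$ by repeated use of (1).
\end{proof}

\subsection{The volume identity}

\begin{theorem}\label{thm:vol}
For any $\varphi\in\PSH(X,\theta)$,
\[
\lim_{k\to\infty}k^{-n}h^0(X,kL\otimes\I(k\varphi))=\vol\Delta(\varphi).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1}. By \eqref{eq:leaves} and \eqref{eq:incl}, for $k\geq p$ we
have
\[
h^0(X,kL\otimes\I(k\varphi))=\#\Gamma_k\leq
\#\left(K_p(\varphi)\cap k^{-1}\Z^n\right).
\]
By \eqref{eq:count}, the upper limit of our sequence is at most
$\vol K_p(\varphi)$. This number decreases to $\vol\Delta(\varphi)$ as
$p\to\infty$.

\textbf{Step 2}. Let $G$ and $c$ be as in Lemma~\ref{lma:root}. Fix $k\geq1$,
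put $p=k(k+1)$, and let
\[
\alpha\in\Z^n\cap(k+1)\Int\Delta(\varphi).
\]
By Lemma~\ref{lma:conv}(3), there are $N\geq1$ and $f\in\HH(X,NL)^{\times}$
with
\[
x_f=\frac{\alpha}{k+1},\qquad \int_X\e^{p(u_f-\varphi)}<\infty.
\]
We have $\nu(f^{k+1})=N\alpha$ and $|f^{k+1}|^{2/N}=\e^{(k+1)u_f}$. So
Lemma~\ref{lma:root}, applied to $f^{k+1}$ and $B=(k+1)L$, gives a non-zero
section $s$ of $(k+1)L+G$ with
\[
\nu(s)=\alpha+c,\qquad \int_X|s|^2\e^{-(k+1)u_f}<\infty.
\]
Almost everywhere, $-k\varphi$ is the convex combination of $-(k+1)u_f$ and
$p(u_f-\varphi)$ with weights $\frac{k}{k+1}$ and $\frac{1}{k+1}$. Hence
\begin{equation}\label{eq:young}
\e^{-k\varphi}\leq\e^{-(k+1)u_f}+\e^{p(u_f-\varphi)}.
\end{equation}
As $|s|$ is bounded, it follows that $\int_X|s|^2\e^{-k\varphi}<\infty$.

Different points $\alpha$ give sections with different valuations. By
\eqref{eq:leaves},
\[
h^0(X,(kL+L+G)\otimes\I(k\varphi))\geq
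\#\left(\Z^n\cap(k+1)\Int\Delta(\varphi)\right).
\]
The right-hand side equals $k^n\vol\Delta(\varphi)+o(k^n)$ by
\eqref{eq:count}. Multiplier ideals are coherent, so Lemma~\ref{lma:twist} with
$T=L+G$ yields
\[
h^0(X,kL\otimes\I(k\varphi))\geq k^n\vol\Delta(\varphi)-o(k^n).\qedhere
\]
\end{proof}

\subsection{The Hausdorff convergence property}

\begin{theorem}\label{thm:Haus}
If $\vol\Delta(\varphi)>0$, then $\Gamma_k$ and $\Delta_k$ converge to
$\Delta(\varphi)$ with respect to $d_n$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. The compact sets $K_p(\varphi)$ decrease to
$\Delta(\varphi)$, so one of them lies in the open $\epsilon$-neighborhood of
$\Delta(\varphi)$. By \eqref{eq:incl} and convexity, so do
$\Gamma_k\subseteq\Delta_k$ for all large $k$.

Conversely, cover $\Delta(\varphi)$ by finitely many open balls of diameter
$\epsilon$ with centers in $\Delta(\varphi)$. It suffices to show that each of
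these balls $U$ meets $\Gamma_k$ for all large $k$. Since $\Delta(\varphi)$ is
convex with non-empty interior, $\vol(U\cap\Delta(\varphi))>0$. We can
therefore fix $p$ with
\[
\vol\left(K_p(\varphi)\setminus U\right)<\vol\Delta(\varphi).
\]
By \eqref{eq:count}, applied to $K_p(\varphi)$ and $K_p(\varphi)\cap U$, and by
Theorem~\ref{thm:vol}, we have for all large $k$
\[
\#\left((K_p(\varphi)\setminus U)\cap k^{-1}\Z^n\right)<\#\Gamma_k.
\]
As $\Gamma_k\subseteq K_p(\varphi)\cap k^{-1}\Z^n$, some point of $\Gamma_k$
lies in $U$.
\end{proof}

\subsection{Continuity}\label{subsec:cont}
The potential $\eta$ of Lemma~\ref{lma:DDNL} may have volume zero, so we first
check that our bodies are never empty. Let $A$ be as in
Theorem~\ref{thm:SS}(1). Since $L$ is big, we can fix an integer $a\geq1$ and
$\tau\in\HH(X,aL-A)^{\times}$.

\begin{lemma}\label{lma:nonempty}
Let $\varphi\in\PSH(X,\theta)$ and $p>0$. If $k$ is large enough, then
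$x_{s\tau}\in Q_p(\varphi)$ for every
$s\in\HH(X,(kL+A)\otimes\I(k\varphi))^{\times}$. Consequently,
$\Delta(\varphi)\neq\emptyset$.
\end{lemma}

\begin{proof}
The product $s\tau$ is a section of $(k+a)L$, and
\[
\e^{p(u_{s\tau}-\varphi)}=
\left(|s\tau|^2\e^{-k\varphi}\right)^{\frac{p}{k+a}}
\cdot\e^{-\frac{pa}{k+a}\varphi}.
\]
The first factor is in $L^2$ as soon as $k+a\geq2p$. The second is in $L^2$ for
large $k$ by Theorem~\ref{thm:SS}(2). So the product is integrable.

Such sections $s$ exist by Theorem~\ref{thm:SS}(1). Hence $\Delta(\varphi)$ is
a decreasing intersection of non-empty compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) follows from Lemma~\ref{lma:conv}(2), Lemma~\ref{lma:nonempty} and
Theorem~\ref{thm:vol}. Part (2) is Theorem~\ref{thm:Haus}. We prove (3).

Let $\varphi\leq\psi$ be $\theta$-psh functions with $m(\varphi)>0$. Choose a
rational $t\in(0,1)$ with $t^n>1-m(\varphi)/m(\psi)$. Take $\eta$ as in
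Lemma~\ref{lma:DDNL}, and a point $y\in\Delta(\eta)\subseteq\Delta(L)$. By
Lemma~\ref{lma:conv}(1) and monotonicity,
\begin{equation}\label{eq:sandwich}
(1-t)\Delta(\psi)+ty\subseteq\Delta(\varphi)\subseteq\Delta(\psi).
\end{equation}

First let $\psi$ have minimal singularities. Then each $u_s-\psi$ is bounded
from above, so $\Delta(\psi)=\Delta(L)$. This body has positive volume as $L$
is big. Thus \eqref{eq:sandwich} gives $\vol\Delta(\varphi)>0$.

Next let $\psi=\max\{\varphi,\varphi'\}$, where $\phi'=h\e^{-\varphi'}$. By
\eqref{eq:sandwich}, we have
$d_n(\Delta(\varphi),\Delta(\psi))\leq t\diam\Delta(L)$. Taking the infimum
over $t$ and using \eqref{eq:dS}, we find
\[
d_n(\Delta(\varphi),\Delta(\psi))\leq
\diam\Delta(L)\left(\frac{C\,d_S(\varphi,\varphi')}{m(\psi)}\right)^{1/n}.
\]
By symmetry, the same bound holds for $d_n(\Delta(\varphi'),\Delta(\psi))$.
Since $m(\psi)\geq m(\varphi)$, the triangle inequality gives (3) with
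$C_n=2C^{1/n}$.
\end{proof}

\subsection{Recovering Lelong numbers}
Let $\pi\colon Y\to X$ be a birational morphism from a projective manifold and
$E\subseteq Y$ a prime divisor. Denote by $\lambda_E(\varphi)$ the generic
Lelong number of $\pi^*\varphi$ along $E$. For Theorem~\ref{thm:B} we need
three standard local facts.
\begin{enumerate}
\item[(a)] If $z$ is a local equation of $E$, then
$\pi^*\varphi\leq\lambda_E(\varphi)\log|z|^2+O(1)$. This follows from Siu's
decomposition, see \cite{Dem12}.
\item[(b)] We have $\ord_E\I(k\varphi)\leq k\lambda_E(\varphi)$. Indeed, if the
$f_i$ are local generators of $\I(k\varphi)$, then
$k\varphi\leq\log\sum_i|f_i|^2+O(1)$ by Demailly's Bergman kernel estimate, see
\cite{Dem12}.
\item[(c)] If $\lambda_E(\varphi)=\lambda_E(\varphi')$ for all $\pi$ and $E$,
then $\I(t\varphi)=\I(t\varphi')$ for all $t>0$. This is
\cite[Theorem~A]{BFJ08} together with strong openness \cite{GZ15}.
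\end{enumerate}

\begin{theorem}\label{thm:Lelong}
Suppose that $\nu$ is the valuation of an admissible flag on $Y$ with $Y_1=E$.
Then for any $\varphi\in\PSH(X,\theta)$,
\[
\min_{x\in\Delta(\varphi)}x_1=\lambda_E(\varphi).
\]
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_E(\varphi)$ and $j=\ord_EK_{Y/X}$. Let $x=x_s$ with
$\int_X\e^{p(u_s-\varphi)}<\infty$. Near a general point of $E$, we have
$\pi^*u_s=x_1\log|z|^2+O(1)$. By (a) and a change of variables,
$|z|^{2p(x_1-\lambda)+2j}$ is integrable there, so $x_1>\lambda-(j+1)/p$.
Letting $p\to\infty$, we get $x_1\geq\lambda$ on $\Delta(\varphi)$.

Conversely, by Theorem~\ref{thm:SS}(1) and (b), for each $k$ there is a
non-zero section $s$ of $(kL+A)\otimes\I(k\varphi)$ with
$\ord_Es\leq k\lambda$. The first coordinate of $x_{s\tau}$ is at most
$(k\lambda+\ord_E\tau)/(k+a)$. Let $x$ be a cluster point of these vectors as
$k\to\infty$. Then $x_1\leq\lambda$, and $x$ lies in every $K_p(\varphi)$ by
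Lemma~\ref{lma:nonempty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the multiplier ideals agree, so do the sets $\Gamma_k$, and the bodies agree
by Theorem~\ref{thm:Haus}. Conversely, every $E$ is the first member of an
admissible flag. If the bodies agree for all $\nu$, then
$\lambda_E(\varphi)=\lambda_E(\varphi')$ for all $E$ by
Theorem~\ref{thm:Lelong}, and (c) applies.
\end{proof}

\end{document}
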